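\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\title{A short proof of the rationality of moduli of vector bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hcf}{hcf}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\dual}{^{\vee}}
\newcommand{\ramto}{\dashrightarrow}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
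\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\moduli}[2]{\mathfrak{M}_{#1,#2}}
\newcommand{\stab}[2]{\mathcal{M}_{#1,#2}}
\newcommand{\Bun}[2]{\mathcal{B}_{#1,#2}}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $k$ of any characteristic and a smooth
connected projective curve $C$ of genus $g\geq 2$ over $k$. A vector bundle on
$C$ has \emph{type} $(r,d)$ if its rank is $r\geq 1$ and its degree is $d$. The
stable bundles of this type are parametrized by an irreducible variety
$\moduli{r}{d}$ of dimension $r^2(g-1)+1$, and those with determinant $L$ by the
fibre $\moduli{r}{L}$ of $\det\colon\moduli{r}{d}\to\Pic^d(C)$.

Our aim is a short proof of two theorems of King and Schofield \cite{KS}.

\begin{theorem}\label{thm:1}
Put $h=\hcf(r,d)$. Then the varieties $\moduli{r}{d}$ and
$\moduli{h}{0}\times\Aff^{(r^2-h^2)(g-1)}$ are birational.
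\end{theorem}

\begin{theorem}\label{thm:2}
The variety $\moduli{r}{L}$ is rational whenever $\hcf(r,\deg L)=1$.
\end{theorem}

Nothing is lost by the assumption $g\geq2$, which is tacit in \cite{KS}. In genus
$0$ only line bundles are stable. In genus $1$, by Atiyah's classification
\cite{At}, the spaces $\moduli{r}{d}$ and $\moduli{h}{0}$ are both isomorphic to
$C$ if $h=1$ and both empty otherwise.

The proof in \cite{KS} is an induction on the rank. Each step presents a general
bundle as a quotient of $F^h$ for a carefully chosen bundle $F$, passes through a
Hecke correspondence, and calls on the inductive hypothesis twice. The existence
of $F$ rests on Hirschowitz's theorem that a tensor product of general bundles is
non-special, and on a maximal rank theorem for maps between general bundles.
Hoffmann \cite{Ho10,Ho07} streamlined the argument by using stacks, but kept all
these ingredients. We adopt his language and need none of them. We also recover
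the stronger statement of \cite{KS}, that the birational map respects
determinants and Brauer classes.

The only construction used here is to divide a bundle by some of its sections,
and it is used twice. After twisting and dualizing, division by all the sections
makes $\moduli{r}{d}$ birational to a twisted Grassmannian bundle over a moduli
space of rank $s\leq r/2$. Division by $s-h$ sections shows that a second twisted
Grassmannian bundle over that space is birational to the product of
$\moduli{h}{0}$ and an affine space. The two Grassmannian bundles are stably
birational, and because $s\leq r/2$, the first already contains the affine factor
needed to stabilize it.

The parts of this argument have a history. Division by sections is Newstead's
method \cite{New}, which grew out of work of Tyurin; for subspaces of sections
see \cite[Proposition~1]{Bu} and \cite[Section~5]{BGMN}. The idea of using the
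fibres of Newstead's map to turn stable rationality into rationality is due to
Ballico \cite{Ba}. It was carried out by Boden and Yokogawa \cite{BY} and by
Butler \cite{Bu} in cases where the quotient bundle has coprime rank and degree,
so that there is no twisting. The use of weights to control the twisting comes
from \cite{KS}. Stable equivalences between twisted Grassmannians go back to
Amitsur \cite{Am} for Severi--Brauer varieties; see \cite{Ko} for the general case
and \cite{Fl} for finer birational results. What we add is the observation that
Ballico's idea works for every type, in a single step, if one compares with the
second Grassmannian bundle instead of with its base.

Section~\ref{sec:sections} treats division by sections. Section~\ref{sec:weights}
contains the linear algebra of twisted Grassmannian bundles, and
Section~\ref{sec:main} combines the two. Apart from standard facts on curves and
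cohomology, we quote only the foundational statements marked (A) and (B) below.

\section{Dividing by sections}\label{sec:sections}

In this section we show that a general bundle with a space of sections is the
same thing as a bundle of smaller rank with a space of extension classes. We work
on moduli stacks, about which we need the following
(see \cite[Appendix~A]{Ho10} and \cite[Section~2]{Ho07}).

\begin{itemize}
\item[(A)] The vector bundles of type $(r,d)$ form a smooth irreducible algebraic
stack $\Bun{r}{d}$. The stable ones form a non-empty open substack $\stab{r}{d}$,
and their scalar automorphisms make $\stab{r}{d}$ a $\Gm$-gerbe over
$\moduli{r}{d}$.
\end{itemize}

Put $\chi(r,d)=d-r(g-1)$ and $\cO=\cO_C$. Riemann--Roch and cohomology and base
change give two vector bundles on open substacks of $\Bun{r}{d}$:
\begin{itemize}
\item $H_{r,d}$, with fibre $H^0(E)$ and rank $\chi(r,d)$, defined where
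$H^1(E)=0$;
\item $V_{r,d}$, with fibre $\Ext^1(E,\cO)$ and rank $d+r(g-1)$, defined where
$\Hom(E,\cO)=0$.
\end{itemize}
For a vector bundle $P$, we write $\Gr(j,P)$ for the bundle of $j$-dimensional
subspaces of its fibres. As in \cite[Section~3]{Ho10}, we compare two stacks by
finding a stack of exact sequences that is open in both.

\begin{proposition}\label{prop:divide}
Suppose that $0\leq j<r$ and $j\leq\chi(r,d)$. Then $\Gr(j,H_{r,d})$ and
$\Gr(j,V_{r-j,d})$ have isomorphic non-empty open substacks, lying over
$\stab{r}{d}$ and $\stab{r-j}{d}$ respectively. The isomorphism respects scalar
automorphisms and the determinant maps to $\Pic^d(C)$.
\end{proposition}

\begin{proof}
Let $\cU$ be the stack of exact sequences of vector bundles
\begin{equation}\label{eq:ses}
0\to S\otimes\cO\to E\to Q\to 0
\end{equation}
in which $S$ is a $j$-dimensional vector space, $E$ has type $(r,d)$, and
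\begin{equation}\label{eq:vanish}
H^1(E)=0=\Hom(E,\cO).
\end{equation}
Such a sequence amounts to a bundle $E$ and a subspace $S\subset H^0(E)$, subject
to open conditions. So $\cU$ is an open substack of $\Gr(j,H_{r,d})$.

On the other hand, \eqref{eq:ses} gives an exact sequence
\[
0\to\Hom(Q,\cO)\to\Hom(E,\cO)\to S\dual\xrightarrow{\ \delta\ }\Ext^1(Q,\cO),
\]
where $\delta$ is the extension class. Thus $\Hom(E,\cO)=0$ if and only if
$\Hom(Q,\cO)=0$ and $\delta$ is injective. When $\Hom(Q,\cO)=0$, every $\delta$
comes from an extension, which is unique up to unique isomorphism. This remains
true in families: for $\pi\colon C\times T\to T$ we have $\pi_*Q\dual=0$, whence
$\Hom(Q,\pi^*S)=0$ and, by the Leray spectral sequence,
$\Ext^1(Q,\pi^*S)=\Hom(S\dual,R^1\pi_*Q\dual)$. So $\cU$ is also the open
substack of $\Gr(j,V_{r-j,d})$ on which $H^1(E)=0$. A scalar automorphism of $E$
induces the same scalar on $Q$, and $\det E\cong\det Q$.

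Next we write down one point of $\cU$. Choose disjoint effective divisors
$D_1,\dots,D_j$ of degree $g$ with $H^1(\cO(D_i))=0$, and let $D$ be their sum.
The hypothesis $j\leq\chi(r,d)$ says that $d-jg\geq(r-j)(g-1)$. We may therefore
choose line bundles $L_1,\dots,L_{r-j}$ of total degree $d-jg$ with
$\deg L_i\geq g-1$ and $H^1(L_i)=0$. Put
\[
A=\bigoplus_{i=1}^{r-j}L_i,\qquad
Q=L_1(D)\oplus\bigoplus_{i=2}^{r-j}L_i,\qquad
B=\bigoplus_{i=1}^{j}\cO(D_i).
\]
Then $Q/A\cong\cO_D\cong B/\cO^j$. The kernel $E$ of the resulting map
$Q\oplus B\to\cO_D$ sits in two exact sequences
\[
0\to\cO^j\to E\to Q\to0,\qquad 0\to A\to E\to B\to0.
\]
The first has the form \eqref{eq:ses}. The second gives \eqref{eq:vanish}, since
$A$ and $B$ are sums of line bundles of positive degree with vanishing $H^1$.

Hence $\cU$ is non-empty. Both Grassmannian bundles are irreducible by (A), so
$\cU$ is irreducible and dense in each. Stability of $E$ and stability of $Q$
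therefore define non-empty open substacks of $\cU$, and we take their
intersection.
\end{proof}

\section{Weights and Grassmannian bundles}\label{sec:weights}

A Grassmannian bundle over $\stab{r}{d}$ need not be trivial on any non-empty
open substack. We now see how to split affine spaces off it nonetheless. The
results are essentially those of \cite[Lemmas 5.2 and 5.3]{KS} and
\cite[Section~2]{Ho10}. We prove them directly, without the structure theory of
central simple algebras.

By a \emph{gerbe} we mean a $\Gm$-gerbe $\cX$ over an irreducible variety $X$,
its coarse space. Open substacks of $\cX$ correspond to open subsets of $X$. We
shrink $X$ freely, and a \emph{bundle} on $\cX$ will mean a vector bundle on some
non-empty open substack. A bundle has \emph{weight} $w$ if each scalar
automorphism $t$ acts on its fibres as $t^w$. For example, $H_{r,d}$ has weight
$1$ on $\stab{r}{d}$ and $V_{r,d}$ has weight $-1$. We use the following case of
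flat descent (see \cite[Section~3]{Ho07}).

\begin{itemize}
\item[(B)] Pullback is an equivalence from vector bundles on $X$ to vector
bundles of weight $0$ on $\cX$.
\end{itemize}

If $P$ has a weight, then the scalars preserve every subspace of its fibres. So
$\Gr(j,P)$ is again a gerbe, whose coarse space is a twisted Grassmannian bundle
over $X$.

We write $\cY\sim\cX$ when two gerbes have non-empty open substacks that are
isomorphic by an isomorphism respecting scalars. Following \cite{KS,Ho10}, a
rational map $\cY\ramto\cX$ is called \emph{birationally linear} if it consists
of an equivalence $\cY\sim\cX\times\Aff^n$ followed by the projection. Such maps
are closed under composition.

\begin{lemma}\label{lem:split}
Let $P$ and $P'$ be bundles of the same weight on $\cX$, with $\rk P'\leq\rk P$.
Then $P\cong P'\oplus P''$ on a non-empty open substack, for some bundle $P''$
of that weight. Moreover, for $0\leq j\leq\rk P'$,
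\[
\Gr(j,P)\sim\Gr(j,P')\times\Aff^{j(\rk P-\rk P')}\quad\text{over }\cX.
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is affine and that $P$ and $P'$ are defined everywhere.
The bundles of homomorphisms from $P'$ to $P$ and from $P$ to $P'$ have weight
$0$, so by (B) they are generated by global sections. Hence there are maps
$u\colon P'\to P$ and $v\colon P\to P'$ such that $vu$ is the identity at a chosen
$k$-point. Where $vu$ is invertible, $P=u(P')\oplus P''$ with $P''=\ker v$.

A subspace of a fibre of $P'\oplus P''$ that projects injectively to $P'$ is the
graph of a unique linear map from its image to $P''$. So $\Gr(j,P)$ contains, as
an open substack, the total space of $S\dual\otimes P''$ over $\Gr(j,P')$, where
$S$ is the tautological subbundle. Since $S\dual\otimes P''$ has weight $0$, it is
generically trivial by (B).
\end{proof}

\begin{definition}
The \emph{index} $\ind\cX$ is the least rank of a non-zero bundle of weight $1$
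on $\cX$.
\end{definition}

On $\stab{r}{d}$, the fibres $E_x$ at a fixed point $x\in C$ form a bundle of
weight $1$ and rank $r$. All the other gerbes we meet inherit such a bundle by
pullback, so their index is defined too.

\begin{lemma}\label{lem:index}
Let $w=\pm1$, let $P$ be a bundle of weight $w$ on $\cX$, and let
$0\leq j\leq\rk P$.
\begin{enumerate}
\item[(i)] The ranks of the bundles of weight $w$ on $\cX$ are exactly the
non-negative multiples of $\ind\cX$. In particular, $\ind\stab{r}{d}$ divides
$r$.
\item[(ii)] The index of $\Gr(j,P)$ divides both $\ind\cX$ and $j$.
\item[(iii)] If $\ind\cX$ divides $j$, then
$\Gr(j,P)\sim\cX\times\Aff^{j(\rk P-j)}$ over $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, the set of ranks is the same for both weights. It is closed under
sums and, by Lemma~\ref{lem:split}, under non-negative differences. This proves
(i). For (ii), apply (i) on $\Gr(j,P)$ to the bundles pulled back from $\cX$ and
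to the tautological subbundle, which has weight $w$ and rank $j$. For (iii), use
(i) to choose $P'$ of weight $w$ and rank $j$. Then $\Gr(j,P')\sim\cX$, and
Lemma~\ref{lem:split} applies.
\end{proof}

Brauer classes play no part in our argument, but they are easily read off. If $P$
is a non-zero bundle of weight $1$, then the bundle of algebras $\End(P)$
descends by (B) and defines a class $\psi(\cX)$ in the Brauer group of $k(X)$.
Another choice $P'$ gives the same class, because
$\End(P)^{\mathrm{op}}\otimes\End(P')=\End(P\dual\otimes P')$ and
$P\dual\otimes P'$ itself descends. A birationally linear map $\cY\ramto\cX$
preserves weights, so it pulls $\psi(\cX)$ back to $\psi(\cY)$. The class
$\psi_{r,d}$ of \cite[Definition~3.3]{KS} is $\psi(\stab{r}{d})$, computed there
from a bundle of weight $1$ with fibres $\Hom(F,E)$.

\section{The birationally linear map}\label{sec:main}

We can now prove Theorem~\ref{thm:1} in its strong form
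(compare \cite[Theorem~5.1]{KS} and \cite[Theorem~1.2]{Ho10}).

\begin{theorem}\label{thm:main}
Put $h=\hcf(r,d)$. There are a birationally linear map
$\mu\colon\stab{r}{d}\ramto\stab{h}{0}$ and an isomorphism of varieties
$\tau\colon\Pic^d(C)\to\Pic^0(C)$ with $\det\circ\mu=\tau\circ\det$. In
particular, $\mu^*\psi_{h,0}=\psi_{r,d}$.
\end{theorem}

\begin{proof}
We may change $d$ by a multiple of $r$, by tensoring with a fixed line bundle.
This settles the case in which $r$ divides $d$. We may also replace $d$ by $-d$,
by dualizing on both $\stab{r}{d}$ and $\stab{h}{0}$; each dualization inverts the
scalars, so together they respect them. As $\chi(r,d)\equiv d\pmod r$, we may thus
assume that
\[
a=\chi(r,d)\quad\text{satisfies}\quad r/2\leq a<r.
\]
Put $s=r-a$ and $j=s-h$. Then $\hcf(s,a)=\hcf(r,a)=h$, so
\begin{equation}\label{eq:numbers}
0\leq j<s\leq a,\qquad \hcf(s,a)=h=\hcf(s,j).
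\end{equation}
Choose $e\equiv d\pmod s$ with $j\leq\chi(s,e)<j+s$, and identify $\stab{s}{d}$
with $\stab{s}{e}$ by tensoring with a fixed line bundle. Since $h$ divides $s$
and $d$, it divides $e$, and we identify $\stab{h}{e}$ with $\stab{h}{0}$ in the
same way. The map $\mu$ is the composite
\begin{equation}\label{eq:chain}
\stab{r}{d}\sim\Gr(a,V_{s,d})\overset{\rho}{\ramto}
\Gr(j,H_{s,e})\sim\Gr(j,V_{h,e})\overset{p}{\longrightarrow}\stab{h}{e},
\end{equation}
whose terms are as follows.

The two equivalences come from Proposition~\ref{prop:divide}. For the first, note
that $H_{r,d}$ has rank $a$, so that $\Gr(a,H_{r,d})\sim\stab{r}{d}$.

The projection $p$ is birationally linear by Lemma~\ref{lem:index}, because
$\ind\stab{h}{e}$ divides $h$, which divides $j$.

The source and target of $\rho$ both lie over $\stab{s}{d}$, whose index divides
$s$. We have $j\leq\rk H_{s,e}<j+s$ and
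\[
\rk V_{s,d}=d+s(g-1)=a+(r+s)(g-1)\geq a+s.
\]
Together with \eqref{eq:numbers}, these are the hypotheses of
Lemma~\ref{lem:compare} below, which provides a birationally linear map $\rho$
over $\stab{s}{d}$.

Hence $\mu$ is birationally linear. Along \eqref{eq:chain} the determinant changes
only through the two identifications by fixed line bundles, and this gives
$\tau$.
\end{proof}

Passing to coarse spaces, we obtain a birational map
$\moduli{r}{d}\ramto\moduli{h}{0}\times\Aff^n$, and comparison of dimensions gives
$n=(r^2-h^2)(g-1)$. This is Theorem~\ref{thm:1}. Since the map lies over $\tau$, it
makes $\moduli{r}{L}$ birational to $\moduli{h}{\tau(L)}\times\Aff^n$ for general
$L\in\Pic^d(C)$. Every line bundle of degree $0$ has an $r$th root, so the
varieties $\moduli{r}{L}$ with $\deg L=d$ are all isomorphic. If $h=1$, then
$\moduli{h}{\tau(L)}$ is a point, and Theorem~\ref{thm:2} follows.

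Only the construction of $\rho$ is left.

\begin{lemma}\label{lem:compare}
Let $\cX$ be a gerbe whose index divides a positive integer $s$. Let $V$ and $H$
be bundles on $\cX$ of weights $-1$ and $1$. Suppose that $0\leq j\leq a$ and
\[
\hcf(s,a)=\hcf(s,j),\qquad \rk V\geq a+s,\qquad j\leq\rk H\leq j+s.
\]
Then there is a birationally linear map $\rho\colon\Gr(a,V)\ramto\Gr(j,H)$ over
$\cX$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:index}(i), there is a bundle $V'$ of weight $-1$ and rank
$\rk V-s\geq a$. Put $\cY=\Gr(a,V')$ and $\cZ=\Gr(j,H)$. By
Lemma~\ref{lem:split},
\[
\Gr(a,V)\sim\cY\times\Aff^{as}.
\]
By Lemma~\ref{lem:index}(ii), $\ind\cY$ divides $\hcf(s,a)$ and hence $j$, while
$\ind\cZ$ divides $\hcf(s,j)$ and hence $a$. Now $\cY\times_{\cX}\cZ$ is both the
bundle of $j$-dimensional subspaces of the pullback of $H$ to $\cY$, and the
bundle of $a$-dimensional subspaces of the pullback of $V'$ to $\cZ$. Applying
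Lemma~\ref{lem:index}(iii) to each description gives
\[
\cY\times\Aff^{l}\sim\cY\times_{\cX}\cZ\sim\cZ\times\Aff^{m},
\]
where $l=j(\rk H-j)$ and $m=a(\rk V'-a)$. Since $l\leq js\leq as$, we conclude that
\[
\Gr(a,V)\sim\cY\times\Aff^{l}\times\Aff^{as-l}\sim\cZ\times\Aff^{m+as-l}.
\]
All these equivalences are over $\cX$.
\end{proof}

\end{document}
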